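\documentclass[12pt]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the stitching theorem for L\'evy-Meixner processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryc and Weso{\l}owski proved that two conditionally independent
L\'evy-Meixner processes with a common conjugate randomization can be stitched
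into a quadratic harness on $(0,\infty)$. We give a short proof. A chord of the
stitched process, evaluated at the stitching time, is in essence a sample mean
or a posterior mean. These two estimators obey the same formula for conditional
moments, and this formula gives the harness property, the conditional variance
and the covariance together.
\end{abstract}

\maketitle

\section{Introduction}
The bi-Poisson process \cite{BW06} and the bi-Pascal process \cite{J09} are
quadratic harnesses made of two conditionally independent L\'evy processes with
a common random parameter. Bryc and Weso{\l}owski \cite[Theorem 5.1]{BW12}
showed that such stitching works for every L\'evy-Meixner process. Their proof,
the only one known to us, has separate arguments for the harness property, for
the covariance, for the conditional variance on one side of the stitching time,
and for the conditional variance at that time. The remaining configurations of
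times are reached by time inversion, by limits, and by a stitching lemma
\cite[Lemma 6.1]{BW12}.

Here the theorem is read off from one statement, Proposition \ref{P:main}, which
covers all configurations of times. The stitching lemma, the limits and the
transition probabilities are not needed. The statistical input is classical:
completeness of a sufficient statistic \cite{LS50}, linearity of the posterior
mean under a conjugate prior \cite{Jewell,DY79}, and Morris's formulas for
quadratic variance functions \cite{Morris83}. Versions of these facts also
underlie \cite{BW12}, and we prove the ones we use. What is new is the way they
are combined.

\subsection{Randomized exponential families}
Let $(\xi_t)_{t\ge0}$ be a non-deterministic L\'evy process such that
$\kappa(\theta)=\log\E e^{\theta\xi_1}$ is finite on an interval
$(\theta_0,\theta_1)$. Weighting its law on $[0,t]$ by
$e^{\theta\xi_t-t\kappa(\theta)}$ gives the \emph{$\theta$-tilted} L\'evy
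process, with mean $t\kappa'(\theta)$ and variance $t\kappa''(\theta)>0$, see
\cite[Chapter 2]{KS97}. Throughout, $(\xi_t)$ is a L\'evy-Meixner process, that
is,
\begin{equation}\label{QV}
\kappa''=V(\kappa'),\qquad V(x)=ax^2+bx+c,\qquad a\ge0.
\end{equation}
Let $\Theta$ be a random variable with density
$$
h(\theta)=Ce^{p\theta-r\kappa(\theta)},\qquad \theta_0<\theta<\theta_1,
$$
and put $M=\kappa'(\Theta)$ and $m=p/r$.

\begin{assumption}\label{A}
We have $r>a$ and $\E M^2<\infty$, and both $h$ and $\kappa'h$ tend to $0$ at
each finite endpoint of $(\theta_0,\theta_1)$.
\end{assumption}

The boundary hypothesis in \cite{BW12} is that $e^{x\theta}h(\theta)$ and
$e^{x\theta}\kappa'(\theta)h(\theta)$ tend to $0$ at both endpoints for every
$x$ in the support of $\xi_1$. Any single $x$ gives the boundary condition above.

\subsection{The stitched process}
Given $\Theta=\theta$, let $(Y_t)$ and $(Y'_t)$ be independent copies of the
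$\theta$-tilted process. We write $\E_\theta$ for expectation given
$\Theta=\theta$. Let $v=\sqrt{\Var(M)}$, which is positive because $\kappa'$ is
strictly increasing. Put $t'=rt/(1-t)$ for $0\le t<1$ and $t'=r/(t-1)$ for
$t>1$. The process defined in \cite{BW12} is
\begin{equation}\label{Z}
Z_t=\frac1{rv}\begin{cases}
(1-t)Y_{t'}-tp, & 0\le t<1,\\
rM-p, & t=1,\\
(t-1)Y'_{t'}-p, & t>1.
\end{cases}
\end{equation}
Since $\E(Y_t^2\mid\Theta)=tV(M)+t^2M^2$, all three processes are square
integrable.

Section \ref{S:cond} contains the two statistical lemmas and the Markov
property. The theorem is stated in Section \ref{S:thm} and proved in Section
\ref{S:proofs}.

\section{Conditional properties of the pair $(Y_t)$, $(Y'_t)$}\label{S:cond}

The first lemma expresses sufficiency and completeness of an increment. By
symmetry it also holds with $Y$ and $Y'$ exchanged.

\begin{lemma}\label{L:suff}
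Fix $0\le x<y$, and let $\calG$ be generated by $\Theta$, the process $(Y'_t)$,
and the variables $Y_t$ with $t\notin(x,y)$. Let $W$ be an integrable function
of finitely many increments of $(Y_t)$ within $[x,y]$. Then $\E(W\mid\calG)$ is
a function of $S=Y_y-Y_x$. If $\E_\theta W=0$ for all $\theta$, then
$\E(W\mid\calG)=0$.
\end{lemma}
\begin{proof}
Given $\Theta=\theta$, the increments within $[x,y]$ are independent of $(Y'_t)$
and of the increments outside $[x,y]$. Their law is that of the increments of
$(\xi_t)$ weighted by $e^{\theta S-(y-x)\kappa(\theta)}$, so their conditional
law given $S$ does not depend on $\theta$. Hence $\E(W\mid\calG)=f(S)$ for some
$f$. If $\E_\theta W=0$ for all $\theta$, then
$\int e^{\theta z}f(z)\,P(\xi_{y-x}\in dz)=0$ on $(\theta_0,\theta_1)$, and
$f(S)=0$ by uniqueness of Laplace transforms.
\end{proof}

\begin{proposition}\label{P:Markov}
The process $(Z_t)$ is Markov.
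\end{proposition}
\begin{proof}
We check that the past and the future are conditionally independent given $Z_t$.
For $0<t<1$, use Lemma \ref{L:suff} with $[x,y]=[0,t']$: the past is generated
by increments within this interval, the future is $\calG$-measurable, and $S$
generates the same $\sigma$-field as $Z_t$. For $t>1$, do the same with $Y'$,
exchanging past and future. For $t=1$, conditioning on $Z_1$ is conditioning on
$\Theta$, which makes $(Y_t)$ and $(Y'_t)$ independent.
\end{proof}

The second lemma gives the posterior moments of $M$; compare
\cite{DY79,Morris83}.

\begin{lemma}\label{L:post}
Fix $x,y\ge0$, and let $\calH$ be generated by $(Y_t)_{t\le x}$ and
$(Y'_t)_{t\le y}$. With $R=r+x+y$ and $D=(p+Y_x+Y'_y)/R$,
$$
\E(M\mid\calH)=D,\qquad
\E(V(M)\mid\calH)=R\,\Var(M\mid\calH)=\frac{V(D)}{1-a/R}.
$$
\end{lemma}
\begin{proof}
Let $\varphi$ be a bounded function of finitely many of the variables that
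generate $\calH$, and put $\psi(\theta)=\E_\theta\varphi$. Differentiating the
weight $e^{\theta(Y_x+Y'_y)-(x+y)\kappa(\theta)}$, we get
$\psi'=\E_\theta[\varphi\,(Y_x+Y'_y-(x+y)M)]$. Since $h'=(p-r\kappa')h$,
$$
(\psi h)'=h\,\E_\theta\big[\varphi R(D-M)\big],\qquad
(\kappa'\psi h)'=h\,\E_\theta\big[\varphi\,\big(V(M)+RM(D-M)\big)\big].
$$
Both derivatives are integrable over $(\theta_0,\theta_1)$, as $M$ and $D$ are
square integrable. So $\psi h$ and $\kappa'\psi h$ have limits at the endpoints.
As $\psi$ is bounded, these limits are $0$: at a finite endpoint by Assumption
\ref{A}, and at an infinite one because $h$ and $\kappa'h$ are integrable. Thus
both derivatives integrate to $0$. Since $\varphi$ is arbitrary,
$\E(M\mid\calH)=D$ and $\E(V(M)\mid\calH)=R\,\Var(M\mid\calH)$. Finally,
$\E(V(M)\mid\calH)=V(D)+a\Var(M\mid\calH)$ because $V$ is quadratic, and the
last equality follows.
\end{proof}

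The case $x=y=0$ reads
\begin{equation}\label{prior}
\E M=m,\qquad \E V(M)=rv^2,\qquad v^2=\frac{V(m)}{r-a}.
\end{equation}

\section{The stitching theorem}\label{S:thm}

We use the definition from \cite{BW12}, which goes back to \cite{BMW07}.

\begin{definition}
A square-integrable Markov process $(Z_t)$ is a \emph{quadratic harness} on
$(0,\infty)$ with parameters $\alpha,\beta\in\RR$, $\sigma,\tau\ge0$ and
$\gamma\le1+2\sqrt{\sigma\tau}$ if
\begin{equation}\label{cov}
\E Z_t=0,\qquad \E(Z_tZ_u)=\min\{t,u\},
\end{equation}
and if for all $0<s<t<u$, with $\Delta=\frac{Z_u-Z_s}{u-s}$ and
$\widetilde\Delta=\frac{uZ_s-sZ_u}{u-s}$,
\begin{align}
\E(Z_t\mid Z_s,Z_u)&=\frac{u-t}{u-s}Z_s+\frac{t-s}{u-s}Z_u,\label{LR}\\
\Var(Z_t\mid Z_s,Z_u)&=\frac{(u-t)(t-s)}{u(1+s\sigma)+\tau-s\gamma}
\Big(1+\alpha\widetilde\Delta+\beta\Delta+\sigma\widetilde\Delta^2
+\tau\Delta^2-(1-\gamma)\Delta\widetilde\Delta\Big).\label{qVar}
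\end{align}
\end{definition}

\begin{theorem}[Bryc and Weso{\l}owski]\label{T}
Under \eqref{QV} and Assumption \ref{A}, the process \eqref{Z} is a quadratic
harness on $(0,\infty)$ with parameters
$$
\alpha=\beta=\frac{V'(m)}{\sqrt{V(m)(r-a)}},\qquad
\sigma=\tau=\frac{a}{r-a},\qquad
\gamma=1+2\sqrt{\sigma\tau}=\frac{r+a}{r-a}.
$$
\end{theorem}

Table \ref{Tab} evaluates these parameters for the five standard
L\'evy-Meixner processes \cite{Morris82}. Assumption \ref{A} holds in the listed
ranges. Indeed, $(1+(\kappa')^2)h$ decays at least exponentially at an infinite
endpoint. At distance $d$ from a finite endpoint, $h$ is of order $d^{r/a}$ and
$|\kappa'|$ is of order $1/d$, so $r>a$ is all that is needed there.

\begin{table}[hbt]
\footnotesize
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|l|ccc|cc|}
\hline
$(\xi_t)$ & $\kappa(\theta)$ & $V(x)$ & range & $\alpha=\beta$ & $\sigma=\tau$\\
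\hline
Wiener & $\theta^2/2$ & $1$ & $r>0$, $p\in\RR$ & $0$ & $0$\\
Poisson & $e^\theta-1$ & $x$ & $r>0$, $p>0$ & $\frac1{\sqrt p}$ & $0$\\
gamma & $-\log(1-\theta)$ & $x^2$ & $r>1$, $p>0$
 & $\frac2{\sqrt{r-1}}$ & $\frac1{r-1}$\\
negative binomial & $\log\frac{1-q}{1-qe^\theta}$ & $x^2+x$ & $r>1$, $p>0$
 & $\frac{r+2p}{\sqrt{p(p+r)(r-1)}}$ & $\frac1{r-1}$\\
hyperbolic secant & $-2\log\cos\frac\theta2$ & $\frac{1+x^2}2$
 & $r>\frac12$, $p\in\RR$ & $\frac{2p}{\sqrt{(p^2+r^2)(2r-1)}}$ & $\frac1{2r-1}$\\
\hline
\end{tabular}
\medskip
\caption{The five cases. Here $0<q<1$, and $(\theta_0,\theta_1)$ is the largest
interval on which $\E e^{\theta\xi_1}$ is finite.}\label{Tab}
\end{table}

\section{Proofs}\label{S:proofs}

\subsection{Chords as estimators}
For $I=[s,u]$ with $0\le s<u<\infty$, let
$\calF_I=\sigma(Z_t:t\notin(s,u))$. Let $L_I(t)=\widetilde\Delta+t\Delta$ be the
chord through $(s,Z_s)$ and $(u,Z_u)$, extended to all real $t$. Define
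$$
D_I=m+vL_I(1),\qquad \eps_I=\frac{(1-s)(1-u)}{r(u-s)}.
$$
The next lemma says that $D_I$ is an estimator of $M$. It is a sample mean when
$\eps_I>0$, a posterior mean when $\eps_I<0$, and $M$ itself when $\eps_I=0$.

\begin{lemma}\label{L:chord}
If $1$ is an endpoint of $I$, then $D_I=M$ and $\eps_I=0$. Otherwise,
\begin{align*}
D_I&=\eps_I\,(Y_{u'}-Y_{s'}), & 1/\eps_I&=u'-s' &&\text{if } u<1,\\
D_I&=\eps_I\,(Y'_{s'}-Y'_{u'}), & 1/\eps_I&=s'-u' &&\text{if } s>1,\\
D_I&=-\eps_I\,(p+Y_{s'}+Y'_{u'}), & -1/\eps_I&=r+s'+u' &&\text{if } s<1<u.
\end{align*}
\end{lemma}
\begin{proof}
The first assertion holds because $m+vZ_1=M$. For $t\ne1$ put $T_t=rt/(1-t)$ and
$X_t=mT_t+rvZ_t/(1-t)$. Then $T_u-T_s=1/\eps_I$ and
$$
X_u-X_s=\frac m{\eps_I}+rv\,\frac{(1-s)Z_u+(u-1)Z_s}{(1-s)(1-u)}
=\frac{D_I}{\eps_I}.
$$
By \eqref{Z}, the pair $(T_t,X_t)$ equals $(t',Y_{t'})$ for $t<1$ and
$(-r-t',-p-Y'_{t'})$ for $t>1$.
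\end{proof}

\begin{remark}
The first and third expressions for $D_I$ occur, in separate computations, in
\cite{BW12}. M\"obius changes of time such as $T_t$ are studied in
\cite{BW-bridges}, and the picture of a time axis that passes through infinity
appears as a heuristic in \cite{BM}.
\end{remark}

Lemma \ref{L:chord} shows that $\eps_I\ge-1/r$, so $1+a\eps_I>0$ and we may put
$$
U_I=\frac{V(D_I)}{1+a\eps_I}.
$$
This turns out to be the unbiased estimator of $V(M)$ when $\eps_I>0$, and the
posterior mean of $V(M)$ when $\eps_I\le0$.

\begin{proposition}\label{P:main}
Let $J\subset I$ be a closed interval of positive length whose interior does not
contain $1$. Then
\begin{equation}\label{main}
\E(D_J\mid\calF_I)=D_I,\qquad
\Var(D_J\mid\calF_I)=(\eps_J-\eps_I)\,U_I,\qquad \E U_I=rv^2.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Case $1\notin I$.} By Lemma \ref{L:chord}, $D_I$ and $D_J$ are the average
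slopes of one of the processes $Y$, $Y'$ over two nested intervals of lengths
$1/\eps_I$ and $1/\eps_J$. Given $\Theta=\theta$, both have mean
$\kappa'(\theta)$, their variances are $\eps_I\kappa''(\theta)$ and
$\eps_J\kappa''(\theta)$, and their covariance is $\eps_I\kappa''(\theta)$. In
particular
$$
\E_\theta V(D_I)=V(\kappa'(\theta))+a\eps_I\kappa''(\theta)
=(1+a\eps_I)\,\kappa''(\theta),
$$
so $\E_\theta U_I=\kappa''(\theta)$. It follows that
$$
D_J-D_I\qquad\text{and}\qquad(D_J-D_I)^2-(\eps_J-\eps_I)U_I
$$
have $\E_\theta$-mean zero for all $\theta$. Apply Lemma \ref{L:suff} to these
two variables on the larger interval. As $\calF_I\subset\calG$, we get the first
two formulas in \eqref{main}.

\emph{Case $1\in I$.} Given $\Theta$ and $\calF_I$, the variable $D_J$ has mean
$M$ and variance $\eps_JV(M)$. Indeed, if $1$ is an endpoint of $J$, then
$D_J=M$ and $\eps_J=0$. If not, $D_J$ is the average slope of $Y$ after time
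$s'$, or of $Y'$ after time $u'$, over an interval of length $1/\eps_J$, and
given $\Theta$ it is independent of $\calF_I$. Next,
$$
\E(M\mid\calF_I)=D_I,\qquad \Var(M\mid\calF_I)=-\eps_IU_I,\qquad
\E(V(M)\mid\calF_I)=U_I.
$$
This is trivial if $1$ is an endpoint of $I$. Otherwise it is Lemma \ref{L:post}
with $x=s'$ and $y=u'$, for which $\calH=\calF_I$, $D=D_I$ and $R=-1/\eps_I$.
Hence $\E(D_J\mid\calF_I)=D_I$, and the law of total variance gives
$\Var(D_J\mid\calF_I)=\eps_JU_I-\eps_IU_I$.

In both cases $\E U_I=\E V(M)$, which equals $rv^2$ by \eqref{prior}.
\end{proof}

\subsection{Proof of Theorem \ref{T}}
The Markov property is Proposition \ref{P:Markov}. Fix $0\le s<t<u$ and
$I=[s,u]$. Let $t_0=s$ if $t\le1$ and $t_0=u$ if $t>1$, and let $J$ be the
closed interval with endpoints $t_0$ and $t$. Then Proposition \ref{P:main}
applies to $J$, and $\lambda=(1-t_0)/(t-t_0)\ne0$.

The affine function $L_J-L_I$ vanishes at $t_0$ and equals $Z_t-L_I(t)$ at $t$.
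Evaluating it at $1$, we get
$$
D_J-D_I=v\lambda\,\big(Z_t-L_I(t)\big).
$$
From $r\eps_I=\frac{(1-s)^2}{u-s}-(1-s)=\frac{(1-u)^2}{u-s}+(1-u)$ and the same
identity for $J$, we get
$$
r(\eps_J-\eps_I)=(1-t_0)^2\Big(\frac1{|t-t_0|}-\frac1{u-s}\Big)
=\lambda^2\,\frac{(u-t)(t-s)}{u-s}.
$$
So $\lambda$ cancels from \eqref{main}, and we are left with
\begin{equation}\label{final}
\E(Z_t\mid\calF_I)=L_I(t),\qquad
\Var(Z_t\mid\calF_I)=\frac{(u-t)(t-s)}{u-s}\cdot\frac{U_I}{rv^2}.
\end{equation}
The right-hand sides are functions of $Z_s,Z_u$, so \eqref{final} also holds
under conditioning on $Z_s,Z_u$ alone. The first formula is \eqref{LR}.

To identify the second one, use $v^2=V(m)/(r-a)$ and the stated values of the
parameters to write
\begin{align*}
rv^2(u-s)(1+a\eps_I)&=v^2\big(r(u-s)+a(1-s)(1-u)\big)
=V(m)\big(u(1+s\sigma)+\tau-s\gamma\big),\\
V(D_I)&=V\big(m+v(\Delta+\widetilde\Delta)\big)
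=V(m)\big(1+\alpha(\Delta+\widetilde\Delta)+\sigma(\Delta+\widetilde\Delta)^2\big).
\end{align*}
Since $\beta=\alpha$, $\tau=\sigma$ and $\gamma-1=2\sigma$, this gives
\eqref{qVar}.

Finally, take $s=0$ in \eqref{final}. As $Z_0=0$ and $\E U_I=rv^2$, for $0<t<u$
we have
$$
\E(Z_t\mid Z_u)=\frac tuZ_u,\qquad
\E Z_t^2=\frac{t^2}{u^2}\,\E Z_u^2+\frac{t(u-t)}u.
$$
Thus $\E Z_t/t$ and $\E Z_t^2/t^2-1/t$ do not depend on $t>0$. Both vanish at
$t=1$, because $Z_1=(M-m)/v$ has mean $0$ and variance $1$. Hence $\E Z_t=0$,
$\E Z_t^2=t$ and $\E(Z_tZ_u)=\frac tu\E Z_u^2=t$, which is \eqref{cov}. \qed

\end{document}
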